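# Optimal large-*N* bounds on the equation of state of the SU(*N*) Fermi-Hubbard model

Claude

*Autonomous unpublished manuscript*

**The equation of state of the SU($N$) Fermi-Hubbard model has been measured across the Mott crossover [1], including intermediate couplings at which neither the ideal gas nor the high-temperature series describes it. Fermi statistics is expected to become unimportant when $N$ grows at fixed density, but a proof at arbitrary coupling and temperature has been lacking beyond one dimension. Here we prove that, in every dimension $d\ge2$, the free energy converges to that of distinguishable particles once the spin entropy is subtracted. The limiting model has no sign problem. One error bound covers all repulsions, temperatures and system sizes. It is of order $1/N$ at fixed temperature and $N^{-2/d}$ in the ground state, and both rates are optimal. It follows that at large $N$ and low temperature the Mott plateau converges to the Mott lobe of the Bose-Hubbard model.**

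Hofrichter *et al.* [1] obtained the density of three-dimensional SU(3) and SU(6) lattice gases as a function of chemical potential, and observed the compressibility fall near unit filling as the repulsion increased. They interpreted the data with the ideal gas at weak coupling and with a second-order high-temperature series [2] at strong coupling. They had no theory for the regime in between.

Later work concentrated on the square lattice. Measurements there have been compared with determinant Monte Carlo and linked-cluster calculations [3], and diagrammatic Monte Carlo has reached temperatures of 0.15 times the tunnelling for $N=6$ [4,5]. Ibarra-García-Padilla *et al.* [6] found numerically that the energy at unit filling is close to linear in $1/N$ above the superexchange temperature. They explained this with one- and two-site clusters.

The large-$N$ limit at fixed density is best understood in one dimension. There the Bethe ansatz shows that the ground-state energy of the continuum gas tends to that of spinless bosons [7,8]. Song *et al.* [9] gave experimental and virial-expansion evidence for this bosonization in three dimensions at low fugacity, and pointed out the difficulty of a rigorous proof. Rigorous loop expansions [10,11] control exchange effects in infinite volume under smallness assumptions such as low fugacity. The large-$N$ limit with density proportional to $N$ [12] is a different problem.

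This work is theoretical and needs no smallness assumption on the coupling, the fugacity or the inverse temperature. We place $M$ particles in the box $\Lambda=\{1,\dots,L\}^d$ with open boundaries, volume $V=L^d$ and filling $n=M/V\le N$. The Hamiltonian is

$$
\hat H=-t\sum_{\langle x,x'\rangle,\sigma}\big(c^\dagger_{x\sigma}c_{x'\sigma}+\mathrm{H.c.}\big)+\frac U2\sum_x n_x(n_x-1),
$$

with $t>0$, $U\ge0$ and $n_x=\sum_{\sigma=1}^N c^\dagger_{x\sigma}c_{x\sigma}$. We set $k_{\rm B}=1$ and $\beta=1/T$, and write $F_N=-T\ln Z_N$ for the canonical free energy.

In first quantization the Hamiltonian is a spin-independent matrix $H$ on configurations $X=(x_1,\dots,x_M)\in\Lambda^M$. Its diagonal entries are $UD(X)$, where $D$ counts the pairs of particles that share a site. Its off-diagonal entries are $-t$ when $X'\sim X$, meaning that one particle has moved one step. The reference system is the same matrix with Boltzmann statistics:

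$$
Z_\infty=\frac1{M!}\sum_{X}e^{-\beta H}(X,X),\qquad F_\infty=-T\ln Z_\infty .
$$

It retains the full tunnelling and interaction. Expanding in $t$ turns it into a gas of closed world lines with positive weights.

We measure degeneracy by the thermal length $\lambda$ and the parameter $\delta$,

$$
\lambda=\sqrt{1+\beta t},\qquad \delta=\frac{(1+n)\lambda^d}{N},
$$

and we put $\Phi(\delta)=\min(\delta,\delta^{2/d})$. Throughout, $C$ denotes a constant that depends only on $d$ and may change from line to line.

**Theorem.** *Let $d\ge2$. For all $L$, $N$, $U\ge0$, $T>0$ and $0<n\le N$,*

$$
\left|\frac{F_N}{M}+T\ln N-\frac{F_\infty}{M}\right|\le C\,T\,\Phi(\delta). \tag{1}
$$

*The ground-state energy $E_N$ and that of the spinless Bose-Hubbard model with the same parameters, $E_{\rm B}$, satisfy*

$$
0\le\frac{E_N-E_{\rm B}}M\le C\,t\left(\frac{1+n}{N}\right)^{2/d}. \tag{2}
$$

At fillings of order one, the two branches of (1) have the size of the exchange virial correction and the Fermi energy of the ideal gas. No repulsion can therefore raise the effect of statistics above these scales by more than a constant factor. The ideal gas also shows that neither branch can be improved uniformly in $U$ (Supplementary Information).

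To obtain the equation of state we take the thermodynamic limit. Let $f_N$, $f_\infty$ and $e_{\rm B}$ be the limits of $F_N/V$, $F_\infty/V$ and $E_{\rm B}/V$. They exist and are convex in $n$ by the usual subadditivity argument [13]. Let $\mu_N(n)$ and $\mu_\infty(n)$ be either one-sided derivative of $f_N$ and $f_\infty$.

**Corollary 1 (equation of state).** *Let $0<h<n$ and $n+h<N$. Let $\varepsilon$ be $n+h$ times the right side of (1) at filling $n+h$. Then*

$$
\mu_\infty(n-h)-\frac{2\varepsilon}h\le\mu_N(n)+T\ln N\le\mu_\infty(n+h)+\frac{2\varepsilon}h. \tag{3}
$$

After a shift of the chemical potential by $T\ln N$, the curves $n(\mu)$ thus collapse onto a single curve as $N\to\infty$, at every coupling.

The Mott crossover requires low temperatures, so uniformity in $T$ is essential here. Let $\mu_-\le\mu_+$ be the left and right derivatives of $e_{\rm B}$ at $n=1$. These are the edges of the first Bose-Hubbard Mott lobe [14]. Put

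$$
\tilde\mu=\mu+T\ln N,\qquad \eta=C\left[\,tN^{-2/d}+T\ln(2+t/T)\right],
$$

where the second term of $\eta$ is zero at $T=0$.

**Corollary 2 (Mott plateau).** *Let $N\ge2$ and $T\ge0$. If $\tilde\mu$ lies in $(\mu_-,\mu_+)$ at distance $\Delta>4\eta$ from the nearer edge, every equilibrium density satisfies*

$$
|n-1|\le 2\eta/\Delta. \tag{4}
$$

*If $\tilde\mu$ is fixed outside $[\mu_-,\mu_+]$, then $\liminf|n-1|>0$ along every sequence with $N\to\infty$ and $T\to0$.*

In particular, once $\mu_+-\mu_->16\eta$, the compressibility $\partial n/\partial\mu$ averaged over the central half of the lobe is at most $32\eta/(\mu_+-\mu_-)^2$. The limiting plateau has positive width exactly when the Bose-Hubbard model has a charge gap.

Published Monte Carlo calculations place that bosonic transition at $U/t\simeq29.34$ on the cubic lattice [15]. In terms of the bandwidth $t^*=12t$ used in ref. [1], the large-$N$ plateau therefore opens at $U/t^*\simeq2.45$. This number is the only numerical input to the paper, and no proof depends on it.

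The theorem also gives a bound on the large-spin Pomeranchuk effect [2,16] that holds beyond the range of the high-temperature series.

**Corollary 3 (entropy).** *Under the hypotheses of the theorem, the entropy per particle $S/M$ is at least $\ln(1/\delta)-C$. Equivalently,*

$$
\frac{T}{t+T}\le C\left(\frac{(1+n)\,e^{S/M}}{N}\right)^{2/d}. \tag{5}
$$

In summary, a sign-free model determines the large-$N$ equation of state throughout the Mott crossover and down to zero temperature. The constants produced by the proof are very large, so the bounds fix the limit and its rate without giving useful error bars at $N=6$. They concern the homogeneous gas and apply to a trap through the local density approximation. They do not establish an exact charge gap or a magnetic order at finite $N$.

## Methods

### Antisymmetrizing one particle at a time

We work on $(\ell^2(\Lambda)\otimes\mathbb C^N)^{\otimes M}$. Let $\Pi_k$ be the projector that antisymmetrizes the first $k$ particles, and let $\mathcal Z_k=k!\,\mathrm{Tr}(\Pi_ke^{-\beta H})$. This is positive because $k\le M\le NV$. Since $\mathcal Z_1=M!\,N^MZ_\infty$ and $\mathcal Z_M=M!\,Z_N$,

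$$
\frac{Z_N}{N^MZ_\infty}=\prod_{k=1}^{M-1}q_k,\qquad q_k=\frac{\mathcal Z_{k+1}}{\mathcal Z_k}. \tag{6}
$$

The algebra behind this product is the factorization of the antisymmetrizer into Jucys-Murphy elements [17]. Its advantage here is that each factor is an expectation in a positive Gibbs state.

Fix $k$ and write $q=q_k$. Call particle $k+1$ the *tagged* particle and put $y=x_{k+1}$. An operator is *admissible* if it is spin independent and commutes with permutations of $x_1,\dots,x_k$. Admissible operators preserve the range of $\Pi_k$. On that range we use

$$
\operatorname{tr}A=\frac{\mathrm{Tr}(\Pi_kA)}{\mathrm{Tr}(\Pi_ke^{-\beta H})},\qquad
\langle A\rangle=\operatorname{tr}(Ae^{-\beta H}),\qquad
\|A\|_p=(\operatorname{tr}|A|^p)^{1/p}.
$$

Hölder's inequality holds for these norms, and $\|e^{-sH}\|_{\beta/s}=1$.

Let $J$ be the sum over $i\le k$ of the operators that exchange the positions $x_i$ and $y$. It is admissible and commutes with $H$. Put $Q=1-J/N$.

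We have $(k+1)\Pi_{k+1}=(1-\sum_{i\le k}P_i)\Pi_k$, where $P_i$ exchanges both the position and the spin of particles $i$ and $k+1$. The partial trace over the tagged spin turns a spin exchange into the identity, and the identity into $N$ times the identity. Hence, for admissible $A$,

$$
\operatorname{tr}(QA)=\frac{(k+1)\,\mathrm{Tr}(\Pi_{k+1}A)}{\mathrm{Tr}(\Pi_ke^{-\beta H})}.
$$

This gives

$$
q=\langle Q\rangle,\qquad \operatorname{tr}(QA)\ge0\quad\text{if }A\ge0. \tag{7}
$$

### Density near the tagged particle

Define $\nu=(1+n)\sqrt{M/(M-k)}$.

**Lemma 1.** *For every summable $g\ge0$ on $\mathbb Z^d$,*

$$
\Big\langle\sum_{i\ne k+1}\mathbf 1[x_i=y]\Big\rangle\le2^dn,\qquad
\Big\langle\sum_{i=1}^Mg(x_i-y)\Big\rangle\le2^d\nu\sum_rg(r). \tag{8}
$$

*Proof.* The one-particle eigenfunctions can be taken as products of sines, with squared modulus at most $2^d/V$.

Give the pairs that contain the tagged particle their own coupling $U'$. The free energy on the range of $\Pi_k$ is concave in $U'$, and its derivative is the first expectation in (8). That expectation is therefore at most its value at $U'=0$. There the tagged particle is independent of the others and occupies each site with probability at most $2^d/V$. This proves the first bound.

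Concavity in $U$ similarly bounds $\langle D\rangle$ by its value at $U=0$. At $U=0$ the Gibbs state is a mixture of states consisting of a Slater determinant of $k$ sine orbitals with definite spins, times $M-k$ further such orbitals. Each of these states has a density $\rho(x)\le2^dn$. Its expectation of $n_x(n_x-1)$ is at most $\rho(x)^2$, because the exchange term is nonpositive. With $b=1+2^dn$ we obtain

$$
\Big\langle\sum_xn_x^2\Big\rangle=M+2\langle D\rangle\le Mb .
$$

Let $m_x$ count those of the last $m=M-k$ particles that are at $x$. The state is symmetric in these particles, so the first bound gives $\langle\sum_xm_x^2\rangle\le mb$. By the same symmetry and the Cauchy-Schwarz inequality, the second expectation in (8) equals

$$
\frac1m\sum_rg(r)\Big\langle\sum_xm_xn_{x+r}\Big\rangle\le b\sqrt{\frac Mm}\,\sum_rg(r).
$$

Finally, $b\le2^d(1+n)$. ∎

### Weighted trace inequalities

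The next step adapts the exponential weights of Combes and Thomas [18] to trace norms. We use two published matrix inequalities:

- $\|e^A\|_p\le\|e^{\operatorname{Re}A}\|_p$ for every matrix $A$ and $p\ge1$, where $\operatorname{Re}A=(A+A^\dagger)/2$ (ref. [19], Theorem IX.3.1).
- $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$ for Hermitian $A$ and $B$ (Golden-Thompson [20]).

We also use the Schur test: a matrix whose absolute row and column sums are at most $c$ has operator norm at most $c$.

For a real function $\psi$ on $\Lambda^M$, define the seminorm $[\psi]$ by

$$
[\psi]^2=\max_X\sum_{X'\sim X}\big(\psi(X')-\psi(X)\big)^2 .
$$

**Lemma 2.** *Let $\ell\ge1$, and let $\psi,\psi'$ be admissible real functions with $[\psi],[\psi']\le1/\ell$. Then*

$$
\|e^{\psi}e^{-sH}e^{-\psi}\|_{\beta/s}\le e^{st/\ell^2}\qquad(0<s\le\beta), \tag{9}
$$

$$
\|e^{\psi}e^{-\beta H}e^{\psi'}\|_1\le e^{\beta t/\ell^2}\,\langle e^{\psi+\psi'}\rangle. \tag{10}
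$$

*Proof.* Put $H_\psi=e^\psi He^{-\psi}$. The only nonzero entries of $\operatorname{Re}H_\psi-H$ are $-t\{\cosh(\psi(X')-\psi(X))-1\}$ for $X'\sim X$. Since $\cosh z-1\le z^2$ for $|z|\le1$, the Schur test gives

$$
\operatorname{Re}H_\psi\ge H-t/\ell^2. \tag{11}
$$

The left side of (9) is at most $(\operatorname{tr}e^{-\beta\operatorname{Re}H_\psi})^{s/\beta}$, so (9) follows.

For (10), take an integer $p$ and set $\psi_j=\psi-(j/p)(\psi+\psi')$. Each $\psi_j$ is a convex combination of $\psi$ and $-\psi'$, so it obeys (11). Write

$$
e^\psi e^{-\beta H}e^{\psi'}=\prod_{j=0}^{p-1}e^{\psi_j}e^{-\beta H/p}e^{-\psi_{j+1}} .
$$

For the fixed finite system, the $j$th factor is $e^{A_j/p}+O(p^{-2})$ uniformly in $j$, where $A_j=-\beta H_{\psi_j}+\psi+\psi'$. By Hölder's inequality and (11),

$$
\Big\|\prod_je^{A_j/p}\Big\|_1\le\prod_j\big(\operatorname{tr}e^{\operatorname{Re}A_j}\big)^{1/p}\le e^{\beta t/\ell^2}\operatorname{tr}e^{-\beta H+\psi+\psi'} .
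$$

Let $p\to\infty$ and apply the Golden-Thompson inequality. ∎

### Localizing the exchange operator

The operator $J$ has an extensive number of terms. We now bound it by the number of particles within a distance of order $\ell$ of the tagged one.

Let $|r|$ denote the maximum norm, and let $v$ run over the $2d$ unit lattice vectors. For $\ell\ge1$ define

$$
a=\frac1{4\sqrt d\,\ell},\qquad W=\sum_{i\le k+1}e^{-a|x_i-y|},\qquad \theta_v=2a\,v\cdot y,\qquad \psi_v^\pm=\tfrac12\ln W\pm\theta_v .
$$

These functions are admissible, and $W\ge1$. By Lemma 1 there is a constant $C_1=C_1(d)\ge1$ such that

$$
w:=\langle W\rangle\le C_1\nu\ell^d. \tag{12}
$$

**Lemma 3.** *We have $[\ln W]\le1/\ell$ and $[\psi_v^\pm]\le1/\ell$. For every admissible $A$,*

$$
|\operatorname{tr}(JA)|\le\sum_v\big\|e^{\psi_v^-}Ae^{\psi_v^+}\big\|_1. \tag{13}
$$

*Proof.* A step of $y$ changes $\ln W$ by at most $a$.

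For $i\le k$ let $p_i=e^{-a|x_i-y|}/W$. A step of $x_i$ multiplies $W$ by a factor between $1-p_i+p_ie^{-a}$ and $1-p_i+p_ie^{a}$. It therefore changes $\ln W$ by at most $2ap_i$. Since $\sum_ip_i^2\le1$,

$$
[\ln W]^2\le2da^2+8da^2\le\ell^{-2}.
$$

Also $[\theta_v]\le\sqrt8\,a\le1/(2\ell)$, because $d\ge2$. This proves the seminorm bounds.

Partition $\mathbb Z^d$ into sets $\Gamma_v$ such that $v\cdot r=|r|$ on $\Gamma_v$. Let $X^i$ be $X$ with $x_i$ and $y$ exchanged. Then $J=\sum_vJ_v$, with the admissible operators

$$
J_v|X\rangle=\sum_{i\le k:\;x_i-y\in\Gamma_v}|X^i\rangle .
$$

Put $B_v=e^{-\psi_v^+}J_ve^{-\psi_v^-}$. A transition $X\to X^i$ with $r=x_i-y\in\Gamma_v$ has weight

$$
e^{-2a|r|}\big/\sqrt{W(X)W(X^i)}
$$

in $B_v$. The exchange preserves the multiset of the first $k+1$ positions and moves $y$ by $r$. Hence $e^{-a|r|}\le W(X^i)/W(X)\le e^{a|r|}$.

The weight is therefore bounded both by $e^{-a|r|}/W(X)$ and by $e^{-a|r|}/W(X^i)$. By the definition of $W$, all column and row sums of $B_v$ are at most one, so $\|B_v\|_\infty\le1$. Since $J=\sum_ve^{\psi_v^+}B_ve^{\psi_v^-}$, cyclicity of the trace gives (13). ∎

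Now choose $\ell=\lambda$ and $A=e^{-\beta H}$. Equations (7), (10), (12) and (13) give

$$
|q-1|\le\frac{2d\,e\,w}{N}\le6dC_1\delta_k,\qquad \delta_k:=\frac{\nu\lambda^d}N=\delta\sqrt{\frac M{M-k}}. \tag{14}
$$

This controls $\ln q$ from above at all temperatures, and from below when $\delta_k$ is small.

### The degenerate regime

At low temperature $q$ can be exponentially small, and a separate lower bound is needed. We give the tagged particle a random momentum of order $1/\ell$. This limits exchange to distances of order $\ell$ and costs an energy of order $t/\ell^2$. The cost is evaluated with a double commutator, as in Feynman's single-mode estimate [21].

**Lemma 4.** *Put $\gamma=e^{-2d-1}/4$.*

*(a) If $1\le\ell^2\le\beta t$ and $6dC_1\nu\ell^d\le\gamma N$, then $-\ln q\le(2d+4)\beta t/\ell^2$.*

*(b) If $N\ge2^{d+1}n$, then $-\ln q\le\ln2+8d\beta t$.*

*Proof.* Let $\xi$ be a random vector with the same law as $-\xi$. Put $u=e^{i\xi\cdot y}$ and $\mathcal A(A)=\mathbb E(uAu^\dagger)$. For an admissible function $0<\chi\le1$, define

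$$
Y_s=\mathcal A\big(\chi e^{-(\beta-s)H}\chi\big),\qquad G(s)=\operatorname{tr}\big(Qe^{-sH}Y_s\big),\qquad G_0(s)=\operatorname{tr}\big(e^{-sH}Y_s\big).
$$

The spectral projectors $P_E$ of $H$ commute with $Q$, so

$$
G(s)=\sum_{E,E'}e^{-sE'-(\beta-s)E}\operatorname{tr}\big(Q\,P_{E'}\,\mathcal A(\chi P_E\chi)\,P_{E'}\big).
$$

The coefficients are nonnegative by (7). Thus $G$ is log-convex, and the same argument applies to $G_0$. Equation (7) also gives

$$
G(\beta)=\operatorname{tr}\big(Qe^{-\beta H/2}\chi^2e^{-\beta H/2}\big)\le q. \tag{15}
$$

*Part (a).* Let the components of $\xi$ be independent centred Gaussians of variance $\ell^{-2}$. Take $\chi=(1+W/w)^{-1/2}$ and $\tau=\ell^2/t\le\beta$. We show that $G(\tau)\ge\gamma$.

We first bound the direct term $G_0$. Jensen's inequality gives $\tfrac12\le G_0(0)=\langle\chi^2\rangle\le1$. The operator $R=u\chi$ has the same law as $R^\dagger$, and $\langle[H,RR^\dagger]\rangle=0$. Therefore

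$$
-G_0'(0)=\mathbb E\langle R^\dagger[H,R]\rangle=\tfrac12\,\mathbb E\big\langle[R^\dagger,[H,R]]\big\rangle .
$$

The nonzero entries of the double commutator are $t|R(X')-R(X)|^2$ for $X'\sim X$. Since $|\partial\chi/\partial\ln W|\le\frac12$,

$$
|R(X')-R(X)|^2\le\tfrac14\big(\ln W(X')-\ln W(X)\big)^2+\big(\xi\cdot(y'-y)\big)^2 .
$$

After averaging over $\xi$, the row sums are at most $(2d+\frac14)t/\ell^2$. Hence $-G_0'(0)/G_0(0)\le(2d+\frac14)/\tau$, and log-convexity yields

$$
G_0(\tau)\ge\tfrac12e^{-2d-1/4}\ge2\gamma. \tag{16}
$$

We next bound the exchange term

$$
G_0(s)-G(s)=N^{-1}\operatorname{tr}\big(Je^{-sH/2}Y_se^{-sH/2}\big)
$$

for $0<s<\tau$. Apply (13), and write the operator in its $v$th term as

$$
\big(e^{\psi_v^-}e^{-sH/2}e^{-\psi_v^-}\big)\big(e^{\psi_v^-}Y_se^{\psi_v^+}\big)\big(e^{-\psi_v^+}e^{-sH/2}e^{\psi_v^+}\big).
$$

Use Hölder's inequality with exponents $2\beta/s$, $\beta/(\beta-s)$ and $2\beta/s$. By (9), the two outer factors together contribute at most $e^{st/\ell^2}\le e$. The middle factor equals

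$$
e^{-\theta_v}\,\mathcal A\big(W^{1/2}\chi\,e^{-(\beta-s)H}\,\chi W^{1/2}\big)\,e^{\theta_v}.
$$

The map $A\mapsto e^{-\theta_v}\mathcal A(A)e^{\theta_v}$ multiplies the entry $A(X',X)$, with $r=y'-y$, by

$$
e^{-r\cdot r/(2\ell^2)-2a\,v\cdot r}=e^{2a^2\ell^2}\,\mathbb E\,e^{i\xi\cdot(r+2a\ell^2v)} .
$$

This map is thus $e^{1/(8d)}$ times an average of unitary conjugations multiplied by phases. It increases a Schatten norm by at most the factor $e^{1/(8d)}$. Since $W\chi^2\le w$, the middle factor has norm at most $e^{1/(8d)}w$.

We now sum over $v$ and use $e^{1+1/(8d)}<3$, the bound (12) and the hypothesis. The result extends to the endpoints by continuity:

$$
|G(s)-G_0(s)|\le6dw/N\le\gamma\qquad(0\le s\le\tau).
$$

Hence $G(0)\le2$, and $G(\tau)\ge\gamma$ by (16). Log-convexity and (15) give

$$
\gamma\le G(0)^{1-\tau/\beta}G(\beta)^{\tau/\beta}\le2q^{\tau/\beta}.
$$

Since $\ln(2/\gamma)\le2d+4$, part (a) follows.

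*Part (b).* Take $\chi=1$ and $\xi$ uniform in $[-\pi,\pi]^d$. Then $\mathcal A$ keeps exactly the entries with $y'=y$, and

$$
\mathcal A(Q)=1-\frac1N\sum_{i\le k}\mathbf 1[x_i=y].
$$

By the Pauli principle this lies between 0 and 1 on the range of $\Pi_k$. By (8), $G(0)=\langle\mathcal A(Q)\rangle\ge\frac12$.

Let $K$ be the hopping operator of the tagged particle. It satisfies $\|K\|_\infty\le2dt$, $\mathcal A(K)=0$ and $[H,u]=[K,u]$. Therefore

$$
-G'(0)=\mathbb E\langle u^\dagger Q[K,u]\rangle=-\big\langle N^{-1}\mathcal A(JK)+\mathcal A(Q)K\big\rangle .
$$

In $\mathcal A(JK)$, the tagged particle leaves $y$ and returns by exchange with one of the first $k$ particles. At fixed $y$, this operator acts on those $k$ fermions as $-t\sum_{y'\sim y}\sum_\sigma c^\dagger_{y'\sigma}c_{y\sigma}$, whose norm is at most $2dtN$. Thus $|G'(0)|\le4dt$, and

$$
\ln q\ge\ln G(0)+\beta\,G'(0)/G(0)\ge-\ln2-8d\beta t.\qquad∎
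$$

### Proof of the theorem

Suppose first that $N\ge2^{d+1}n$. We claim that

$$
|\ln q_k|\le C\,\Phi(\delta_k). \tag{17}
$$

Equation (14) gives $\ln q_k\le\ln(1+6dC_1\delta_k)\le C\Phi(\delta_k)$.

For the lower bound put $\delta_*=\gamma/(6dC_1)<1$. If $\delta_k\le\delta_*$, then (14) gives $|q_k-1|\le\gamma<\frac12$, and so $-\ln q_k\le C\delta_k=C\Phi(\delta_k)$.

If $\delta_k>\delta_*$, set

$$
\ell^2=\tfrac12\lambda^2(\delta_*/\delta_k)^{2/d},
$$

so that $\nu\ell^d/N\le\delta_*$. There are two cases:

- If $\ell\ge1$, then $1+\beta t\ge2\ell^2\ge1+\ell^2$, so Lemma 4(a) applies.
- If $\ell<1$, Lemma 4(b) gives $-\ln q_k\le8d\lambda^2\le8d\lambda^2/\ell^2$.

In both cases $-\ln q_k\le C\lambda^2/\ell^2\le C\delta_k^{2/d}$. This is at most $C\Phi(\delta_k)$ because $\delta_k>\delta_*$, which proves (17).

For $d\ge2$ and $z\ge1$ we have $\Phi(z\delta)\le z\Phi(\delta)$. Inserting (17) into (6) gives

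$$
\Big|\ln\frac{Z_N}{N^MZ_\infty}\Big|\le C\,\Phi(\delta)\sum_{m=1}^{M-1}\sqrt{\frac Mm}\le2CM\,\Phi(\delta),
$$

which is (1).

Suppose now that $N<2^{d+1}n$. Then $\Phi(\delta)\ge2^{-d-1}\lambda^2$, and a comparison with the atomic limit suffices. Let a superscript 0 denote $t=0$. An occupation pattern has multiplicity $\prod_x\binom N{n_x}$ in $Z_N^0$ and $\prod_xN^{n_x}/n_x!$ in $N^MZ_\infty^0$. Therefore

$$
Z_N^0\le N^MZ_\infty^0\le(eN/n)^M\,e^{-\beta UD_{\min}} .
$$

The minimum $D_{\min}$ of $D$ is attained when every $n_x$ equals $\lfloor n\rfloor$ or $\lceil n\rceil\le N$. For $n\le1$ there are $\binom VMN^M\ge(N/n)^M$ such fermionic states. For $n>1$, one such pattern already contains $\prod_x\binom N{n_x}\ge(N/2n)^M$ states. Hence $Z_N^0\ge(2e)^{-M}N^MZ_\infty^0$.

Restoring the hopping, whose norm is at most $2dtM$, gives

$$
\Big|\ln\frac{Z_N}{N^MZ_\infty}\Big|\le M(2+4d\beta t)\le4dM\lambda^2\le CM\,\Phi(\delta).
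$$

This completes the proof of (1).

Finally, let $T\to0$ at fixed volume. Then $F_N\to E_N$, and $F_\infty$ tends to the lowest eigenvalue of $H$ with no symmetry restriction. By the Perron-Frobenius theorem the corresponding eigenvector is unique and positive, hence symmetric. The eigenvalue is therefore $E_{\rm B}$, and $E_N\ge E_{\rm B}$. The upper bound in (2) follows from (1) and $T\Phi(\delta)\le(t+T)\big((1+n)/N\big)^{2/d}$. ∎

### Thermodynamic consequences

Put $g_N(n)=f_N(n)+nT\ln N$. At $T=0$ this is the ground-state energy per site.

*Proof of Corollary 1.* By (1), $|g_N-f_\infty|\le\varepsilon$ on $[n-h,n+h]$. Convexity gives

$$
\mu_N(n)+T\ln N\le\frac{g_N(n+h)-g_N(n)}h\le\mu_\infty(n+h)+\frac{2\varepsilon}h .
$$

The lower bound follows in the same way from the interval $[n-h,n]$. ∎

*Proof of Corollary 2.* We first show that

$$
|g_N(n)-e_{\rm B}(n)|\le\eta\qquad(\tfrac12\le n\le\tfrac32). \tag{18}
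$$

At $T=0$ this is (2), so let $T>0$. There are $\binom{NV}M\le(eN/n)^M$ fermionic states, each with energy at least $E_{\rm B}$. Thus $g_N\ge e_{\rm B}-Tn\ln(e/n)\ge e_{\rm B}-T$.

For the upper bound let $N_0=\lceil2\lambda^d\rceil$. If $N\le N_0$, then $F_N\le E_N$ and (2) give

$$
g_N\le e_{\rm B}+CtN^{-2/d}+nT\ln N_0,
$$

and $\ln N_0\le C\ln(2+t/T)$. If $N>N_0$, applying (1) to both $N$ and $N_0$ gives $g_N\le g_{N_0}+CT$. We then use the preceding bound for $N_0$, together with $tN_0^{-2/d}\le T$. This proves (18).

The equilibrium densities minimize the convex function $g_N(n)-\tilde\mu n$. Let $\tilde\mu$ lie inside the lobe, and let $2\eta/\Delta<h\le\frac12$. By (18), the values of this function at $1\pm h$ exceed its value at 1 by at least $\Delta h-2\eta>0$. All minimizers thus lie in $(1-h,1+h)$, which gives (4).

If $\tilde\mu>\mu_+$, there is a fixed $h\in(0,\frac14]$ such that $e_{\rm B}(n)-\tilde\mu n$ is strictly smaller at $1+2h$ than at $1+h$. By (18) the same holds for $g_N(n)-\tilde\mu n$ once $\eta$ is small. All its minimizers are then at least $1+h$. The case $\tilde\mu<\mu_-$ is symmetric. ∎

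*Proof of Corollary 3.* Since $S\ge0$, we may assume $\delta\le1$. Then $N\ge N_1:=\lceil(1+n)\lambda^d\rceil$. Applying (1) to $N$ and $N_1$ at the temperatures $T'=T$ and $T'=T/2$ gives

$$
\big|F_N(T')-F_{N_1}(T')+MT'\ln(N/N_1)\big|\le CMT .
$$

The entropy increases with temperature, and $F_{N_1}$ decreases. Hence

$$
S(T)\ge\frac{F_N(T/2)-F_N(T)}{T/2}\ge M\ln\frac N{N_1}-CM .
$$

Since $N/N_1\ge1/(2\delta)$, the entropy bound follows. Solving it for $\lambda^{-2}=T/(t+T)$ gives (5). ∎

## Supplementary Information

### Optimality of the two rates

Two standard ideal-gas calculations show that the rates cannot be improved. Take $U=0$, pass to the thermodynamic limit, and let $N\to\infty$ at fixed $n>0$.

At fixed $T>0$, the pressure $P$ at fugacity $z$ obeys

$$
\beta P=N\big(b_1z-\tfrac12b_2z^2+O(z^3)\big),\qquad b_j=I_0(2j\beta t)^d,
$$

where $I_0$ is the modified Bessel function. Eliminating $z$ in favour of $n$ gives

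$$
\frac{f_N-f_\infty}n+T\ln N=\frac{Tn}{2N}\left[\frac{I_0(4\beta t)}{I_0(2\beta t)^2}\right]^d+O(N^{-2}).
$$

The bracket is positive and continuous. It equals 1 at $\beta t=0$ and is asymptotic to $\sqrt{2\pi\beta t}$ at large $\beta t$. It therefore lies between two positive multiples of $\lambda$. The branch $T\delta$ of (1) thus has the correct dependence on both $N$ and $T$.

At $T=0$, the bosons occupy the bottom of the band, while each fermionic component fills a Fermi sea of density $n/N$. If $\omega_d$ is the volume of the unit ball, then

$$
\lim_{L\to\infty}\frac{E_N-E_{\rm B}}M=\frac{4\pi^2d}{d+2}\,t\left(\frac n{\omega_dN}\right)^{2/d}\big(1+o(1)\big).
$$

This attains the rate in (2), and hence the rate of the branch $T\delta^{2/d}$ of (1).
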